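\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A vanishing theorem for T-branes\\ beyond K\"ahler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Vafa--Witten equations, with any compact gauge group, on closed four-manifolds whose metric need not be K\"ahler. A T-brane is a solution whose Higgs field has non-commuting components. We prove that a Hermitian surface carries a T-brane if and only if its canonical bundle has positive Gauduchon degree, and that a symplectic four-manifold with a compatible metric of non-negative scalar curvature carries none. We then show that the obstruction is stable. T-branes are absent for every Riemannian metric in a $C^\alpha$ neighbourhood of a Hermitian metric of negative degree, and one neighbourhood serves for all gauge groups and instanton numbers. These metrics need satisfy no integrability condition and no curvature bound. We determine exactly which K\"ahler metrics have such a neighbourhood.
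\end{abstract}

\tableofcontents

\section{Introduction}

The Vafa--Witten (VW) equations \cite{VW} are defined on any oriented Riemannian four-manifold $S$. Their unknowns are a connection $A$ and an adjoint-valued self-dual two-form $B$, the Higgs field. If the components of $B$ commute then $A$ is an ordinary instanton. Following string theory usage \cite{CCHV}, we call the remaining solutions T-branes. Ruling them out is the first step in expressing the twisted $\mathcal N=4$ partition function through instanton moduli spaces.

For K\"ahler metrics the equations reduce to a holomorphic system for a Higgs pair $(E,\phi)$ twisted by the canonical bundle $K$. Extending \cite{MSS,TT}, Marchesano, Moraru and Savelli \cite{MMS} proved that T-branes then require $\deg K>0$. Chen \cite{Chen} later gave an analytic proof and described the solutions in degree zero. Much less is known for other metrics. There is the pointwise curvature criterion of \cite{VW}, and a recent integral criterion of Huang and Zhang \cite{HZ}. Once $b^+(S)>0$, however, both can hold only for conformally K\"ahler metrics. Even on $\mathbb{CP}^2$, these results say nothing about a generic metric close to the Fubini--Study one.

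Here we remove the K\"ahler hypothesis from the theorem of \cite{MMS}, working with the full Riemannian equations and any compact gauge group. The result is Theorem~\ref{VT}. Its first part allows the fundamental form to be non-closed: on any Hermitian surface, T-branes require $\deg K>0$. Its second part allows the complex structure to be non-integrable: on a symplectic manifold the degree criterion holds with an explicit correction, and non-negative scalar curvature always excludes T-branes. Its third part drops both conditions: there are no T-branes for any metric that is H\"older-close to a Hermitian metric of negative degree.

Sheaves and slope stability are not available in this generality. Our starting point is instead that the curvature equation keeps its form, up to a positive factor, in every oriented basis of self-dual forms, orthonormal or not. This gives two integral identities in which only exterior derivatives of the basis appear. Unlike the Riemann tensor, these can be controlled under a small $C^\alpha$ change of metric.

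Section~\ref{s:setup} fixes notation and recalls the known results. Section~\ref{s:VT} proves the theorem. Section~\ref{s:structure} constructs T-branes in positive degree and describes the solutions that remain when T-branes are excluded. Examples are given in Section~\ref{s:examples} and open questions in Section~\ref{s:conclu}. Three auxiliary computations are placed in the appendices.

\section{T-branes in Riemannian Vafa--Witten systems}\label{s:setup}

Let $(S,g)$ be a closed, connected, oriented four-manifold, $G$ a compact Lie group and $P\to S$ a $G$-bundle. All metrics and fields are smooth. We extend an invariant inner product $\la\,,\ra$ on $\fg$ complex-bilinearly, and put $|x|^2=\la x,\bar x\ra$ and $x^\dagger=-\bar x$. An oriented orthonormal coframe gives the self-dual forms
\[
\omega_1=e^{12}+e^{34},\qquad \omega_2=e^{13}+e^{42},\qquad \omega_3=e^{14}+e^{23},\qquad |\omega_a|^2=2,
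\]
which orient $\Lambda^+_g$. For a connection $A$ with curvature $F$, and $B=\sum B_a\omega_a\in\Omega^+(\fg_P)$, the VW equations are\footnote{The additional scalar field of \cite{VW} decouples on a closed manifold \cite{VW,Mares}. One may add a central term to the curvature equation, as in \cite{MMS}. Our estimates are unaffected, since $F$ enters them only through brackets.}
\begin{equation}\label{VW}
d_AB=0,\qquad F\wedge\omega_a=[B_b,B_c]\,\vol_g\quad\text{for $(a,b,c)$ cyclic}.
\end{equation}

\begin{definition}
A solution of \eqref{VW} is a \emph{T-brane} if the commutators $[B_a,B_b]$ do not all vanish identically. A metric is \emph{T-brane free} if it admits no T-brane for any $G$ and any $P$.
\end{definition}

Let $J$ be an orthogonal almost complex structure with fundamental form $\omega=\omega_1$. Then $\Theta=\frac12(\omega_2+i\omega_3)$ is a local unit section of $K=\Lambda^{2,0}$, and
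\begin{equation}\label{split}
B=\gamma\,\omega+\phi+\bar\phi,\qquad \gamma=B_1,\qquad \phi=f\Theta,\qquad f=B_2-iB_3 .
\end{equation}
The curvature equation becomes
\begin{equation}\label{curv}
F\wedge\omega=-\tfrac i2[f,\bar f]\,\vol_g,\qquad F\wedge\Theta=\tfrac i2[\gamma,\bar f]\,\vol_g .
\end{equation}
If $J$ is integrable and $\gamma=0$ we obtain the Higgs system
\begin{equation}\label{Higgs}
\bar\partial_A\phi=0,\qquad F^{0,2}=0,\qquad i\Lambda F+\tfrac12[f,f^\dagger]=0,
\end{equation}
where $\Lambda$ is contraction with $\omega$. This system makes sense in every complex dimension, and its solutions correspond to polystable Higgs pairs \cite{AG,LT}.

We shall use the degree of $K$ in two settings, in real dimension $2m$. In the \emph{almost K\"ahler} setting $d\omega=0$. In the \emph{Gauduchon} setting $J$ is integrable and $\partial\bar\partial\omega^{m-1}=0$. In both, a Hermitian metric $h$ on $K$ has a unique unitary connection whose $(0,1)$-part is the $(m,1)$-component of $d$. Let $F_K$ be its curvature, and set
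\begin{equation}
k_h=i\Lambda F_K,\qquad \deg K=\frac1{2\pi}\int k_h\,\vol .
\end{equation}
Replacing $h$ by $e^{-v}h$ adds $-i\Lambda d\partial v$ to $k_h$. This equals $-\frac12\Delta v$ in the first setting, with $\Delta=d^*d$, and $i\Lambda\partial\bar\partial v$ in the second. In either case the functions so obtained are exactly those of mean zero. Thus $\deg K$ is independent of $h$, and $h$ can be chosen with $k_h$ constant. Every Hermitian metric is conformal to a Gauduchon metric, unique up to scale if $m\geq2$ \cite{Gauduchon}, and we use the latter to define the sign of the degree.

The earlier vanishing results are the following, with $s$ the scalar curvature.
\begin{itemize}
\item On a K\"ahler surface $\gamma$ is parallel and decouples \cite{VW,Mares}. Solutions satisfy $\int s|\phi|^2\le0$ \cite{VW}, and T-branes require $\deg K>0$ \cite{MMS,Chen}.
\item On a Gauduchon manifold, a polystable Higgs pair with $\phi\ne0$ requires $\deg K\ge0$ \cite{MMS}; see also \cite{BM} for elliptic surfaces. This concerns \eqref{Higgs} and not \eqref{VW}. The non-K\"ahler case with $K$ non-trivial of degree zero is left open in \cite{MMS}.
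\item For a general metric, $F^+=0$ if $\frac s3-2W^+\ge0$ \cite{VW}, or if the Yamabe constant is at least $2\sqrt6\,\|W^+\|_{L^2}$ \cite{HZ}. Applied to a harmonic self-dual form, either argument shows that the metric is conformally K\"ahler when $b^+>0$.
\item Cao \cite{Cao} shows that a non-zero solution of a special algebraic type, modelled on nilpotent $\phi$, forces $g$ to admit an orthogonal complex structure defined up to sign.
\end{itemize}
Our main claims are
\begin{gather}
\boxed{\text{a Hermitian metric is T-brane free}\iff\deg K\le0}\label{box1}\\
\boxed{\text{an almost K\"ahler metric with $s\ge0$ is T-brane free}}\label{box2}\\
\boxed{\text{metrics $C^\alpha$-close to a Hermitian one with $\deg K<0$ are T-brane free}}\label{box3}
\end{gather}

\subsubsection*{A simple non-K\"ahler example}

Let $u$ be a function on the unit sphere, and consider on $S^2\times T^2$
\begin{equation}\label{gu}
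g_u=g_{S^2}+e^{2u}dx^2+e^{-2u}dy^2,\qquad \omega=\vol_{S^2}+dx\wedge dy .
\end{equation}
This structure is almost K\"ahler. The $(1,0)$-form $\theta=e^udx+ie^{-u}dy$ satisfies $d\theta=du\wedge\bar\theta$, so $J$ is integrable only for constant $u$. Since $b^+=1$, no other $g_u$ is conformally K\"ahler, and none of the results above shows it to be T-brane free. We return to this family in Section~\ref{s:examples}.

\section{The vanishing theorem}\label{s:VT}

We begin by freeing \eqref{split} from orthonormality.

\begin{definition}
A \emph{frame} for $g$ consists of a Hermitian line bundle $K$ with a unitary connection, a real self-dual form $\Omega$, and a $K^{-1}$-valued self-dual form $\Theta$, such that in unitary trivialisations $(\Omega,2\re\Theta,2\im\Theta)$ is a positively oriented basis of $\Lambda^+_g$.
\end{definition}

This notion depends only on the conformal class of $g$. Given a frame we write
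\[
B=\gamma\,\Omega+f\Theta+\bar f\bar\Theta,\qquad \gamma\in\Gamma(\fg_P),\quad f\in\Gamma(\fg_P\otimes K),
\]
and denote all covariant exterior derivatives by $D$.

\begin{lemma}\label{frame}
For each frame there is a positive four-form $\varpi$ such that every solution of \eqref{VW} satisfies
\begin{gather}
F\wedge\Omega=-\tfrac i2[f,\bar f]\,\varpi,\qquad F\wedge\Theta=\tfrac i2[\gamma,\bar f]\,\varpi,\label{F}\\
\int i\la D\gamma\wedge D(f\Theta)\ra=-\frac12\int|[\gamma,f]|^2\varpi,\label{I}\\
\int\Big(i\la Df\wedge D\bar f\ra\wedge\Omega-|f|^2\,iF_K\wedge\Omega+i\la Df,\bar f\ra\wedge d\Omega\Big)=-\frac12\int|[f,\bar f]|^2\varpi.\label{II}
\end{gather}
The solution is a T-brane unless $[\gamma,f]$ and $[f,\bar f]$ both vanish identically.
\end{lemma}

\begin{proof}
Write the basis as $\eta_j=\sum_aT_{aj}\omega_a$, and $B=\sum b_j\eta_j$, so that $B_a=\sum_jT_{aj}b_j$. For $(j,k,l)$ cyclic,
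\[
F\wedge\eta_j=\tfrac12\sum\epsilon_{abc}T_{aj}T_{bp}T_{cq}[b_p,b_q]\,\vol_g=[b_k,b_l]\det T\,\vol_g .
\]
Hence \eqref{F} follows just as \eqref{curv} did, with $\varpi=\det T\,\vol_g$. The last assertion holds because the $b_j$ and the $B_a$ have the same span. By \eqref{F} and invariance of the inner product,
\[
i\la[F,\gamma],f\ra\wedge\Theta=-\tfrac12|[\gamma,f]|^2\varpi,\qquad
i\la[F,f],\bar f\ra\wedge\Omega=-\tfrac12|[f,\bar f]|^2\varpi,
\]
where the second equality uses that $[f,\bar f]$ is imaginary. Now apply Stokes' theorem to $i\la D\gamma,f\ra\wedge\Theta$ and to $i\la Df,\bar f\ra\wedge\Omega$, with $D^2\gamma=[F,\gamma]$ and $D^2f=[F,f]+F_Kf$.
\end{proof}

Suppose that $g$ is conformal to a Gauduchon or almost K\"ahler metric. From now on $\omega$, $\Lambda$, $\vol$, $s$, $\nabla$, $\Delta$ and norms of forms refer to the latter metric. Any metric $h$ on the canonical bundle gives a \emph{standard frame}, in which $\Omega=\omega$ and $\Theta$ is the tautological $K^{-1}$-valued $(2,0)$-form. We then write $\varpi=\lambda\,\vol$ with $\lambda>0$, and split $D=D'+D''$ by type on sections. By the definition of the connection, $D\Theta$ has type $(1,2)$. Therefore
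\begin{equation}\label{n}
D\bar\Theta=n\wedge\Theta\qquad\text{for some } n\in\Omega^{0,1}(K^2).
\end{equation}
The form $n$ represents the Nijenhuis tensor, and vanishes when $J$ is integrable. For a one-form $\xi$ with values in $\fg_{\mathbb C}$ we shall repeatedly use
\begin{equation}\label{type}
\la\xi\wedge\xi\ra=0,\qquad i\Lambda\la\xi\wedge\bar\xi\ra=|\xi^{1,0}|^2-|\xi^{0,1}|^2 .
\end{equation}

\subsubsection*{A degree inequality}

For holomorphic $f$, a familiar way to bound the degree is to differentiate $\log|f|^2$ twice; compare \cite{Chen}. For non-integrable $J$ we only have $D''f=-n\bar f$, even when $\gamma=0$, and the right-hand side produces a term of the wrong sign. The remedy is to replace $|f|^2$ by $|f|^2+(|f|^4-|\la f,f\ra|^2)^{1/2}$, the square of the classical Lie norm. The Levi form of its logarithm vanishes in the direction $\bar f$. We need a regularised version of this fact, proved in Appendix~\ref{ap:Levi}.

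\begin{lemma}\label{Levi}
For $\epsilon>0$ and $f\in\fg_{\mathbb C}$ let
\[
w=\big((|f|^2+\epsilon)^2-|\la f,f\ra|^2\big)^{1/2},\qquad \Psi(f)=\log(|f|^2+\epsilon+w).
\]
The Levi form $L(\xi)=\sum\Psi_{a\bar b}\,\xi^a\bar\xi^b$ at $f$ is non-negative, and
\[
L(\bar f)\le\frac\epsilon w,\qquad \partial\Psi(f)=1-\frac\epsilon w,\qquad \partial\Psi\big([[f,\bar f],f]\big)=-\frac{|[f,\bar f]|^2}{w},
\]
where $\partial\Psi(\xi)=\sum\Psi_a\xi^a$ is also evaluated at $f$.
\end{lemma}

\begin{proposition}\label{degree}
Let $X$ be a closed connected almost K\"ahler or Gauduchon manifold of dimension $2m$. Suppose that a connection $A$ and a section $f\not\equiv0$ of $\fg_P\otimes K$ satisfy
\[
D''f=-n\bar f,\qquad i\Lambda F=\tfrac\lambda2[f,\bar f],
\]
where $\lambda$ is a positive function and $n\in\Omega^{0,1}(K^2)$, with $n=0$ in the Gauduchon case. Then
\begin{equation}\label{degineq}
\deg K\ \ge\ \frac1{4\pi}\int_{\{f\ne0\}}\lambda\,\frac{|[f,f^\dagger]|^2}{|f|^2}\,\vol .
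\end{equation}
\end{proposition}

\begin{proof}
Since $\Psi$ is invariant under $G\times U(1)$, the one-form $\tau=\partial\Psi(Df)$ is globally defined, and
\[
d\tau=\partial\Psi(D^2f)-\sum\Psi_{a\bar b}\,Df^a\wedge\overline{Df^b}.
\]
We have $L(D''f)=|n|^2L(\bar f)$, so Lemma~\ref{Levi} gives
\begin{align*}
i\Lambda d\tau&=k_h\Big(1-\frac\epsilon w\Big)-\frac{\lambda|[f,\bar f]|^2}{2w}-L(D'f)+L(D''f)\\
&\le k_h+(|n|^2-k_h)\frac\epsilon w-\frac{\lambda|[f,\bar f]|^2}{2(|f|^2+\epsilon)} .
\end{align*}
The left-hand side integrates to zero. If $d\omega=0$ this is Stokes' theorem. In the Gauduchon case $D''f=0$, so $\tau=\partial(\Psi\circ f)$, and it follows from $\partial\bar\partial\omega^{m-1}=0$.

Next, $w^2\ge\epsilon^2+2\epsilon|f|^2$. Hence $\epsilon/w\le1$, and $\epsilon/w\to0$ wherever $f\ne0$ as $\epsilon\to0$. Dominated and monotone convergence give \eqref{degineq}, provided that the zero set of $f$ has measure zero.

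To see this, apply $(D'')^*$ to the equation for $f$. This gives $|D^*Df|\le C(|Df|+|f|)$. By Aronszajn's theorem \cite{Aronszajn}, a non-trivial solution of such an inequality on a connected manifold vanishes to finite order at every point. So in local charts every zero of $f$ is a regular zero of some partial derivative of a real component of $f$. The zero set therefore lies in a countable union of hypersurfaces.
\end{proof}

A conformal change of metric only changes $\lambda$. We thus obtain, for solutions of the equations, the degree-zero statement anticipated in \cite{MMS}.

\begin{corollary}\label{alldim}
On a compact connected Hermitian manifold of any dimension, a solution of \eqref{Higgs} with $\phi\not\equiv0$ requires $\deg K\ge0$, and one with $[\phi,\phi^\dagger]\not\equiv0$ requires $\deg K>0$.
\end{corollary}

\subsubsection*{Hermitian surfaces}

In the full system we must also control $\gamma$, which obstructs the holomorphicity of both $A$ and $\phi$. The Gauduchon condition turns out to be exactly what is needed.

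\begin{proposition}\label{hermitian}
Let $g$ be Hermitian, with Gauduchon form $\omega$. Every solution of \eqref{VW} has the form
\[
B=\gamma\,(\omega+\sigma+\bar\sigma)+\phi_0+\bar\phi_0,\qquad D\gamma=0,\qquad[\gamma,\phi_0]=0,
\]
where $(A,\phi_0)$ solves \eqref{Higgs} for $g$, and $\sigma$ is a scalar $(2,0)$-form. If $\gamma\ne0$ then $\omega+\sigma+\bar\sigma$ is closed. In particular, a T-brane requires $\deg K>0$.
\end{proposition}

\begin{proof}
Use a standard frame. The form $D\phi$ has type $(2,1)$, so $DB=0$ gives $D\phi=-D'\gamma\wedge\omega-\gamma\,\partial\omega$. By \eqref{type} and $\partial\bar\partial\omega=0$, the left-hand side of \eqref{I} is
\begin{equation}\label{gaud}
\|D'\gamma\|^2-\frac i2\int\bar\partial|\gamma|^2\wedge\partial\omega=\|D'\gamma\|^2 .
\end{equation}
The right-hand side is non-positive and $\gamma$ is real. Hence $D\gamma=0$ and $[\gamma,f]=[\gamma,\bar f]=0$.

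If $\gamma=0$ take $\sigma=0$. Otherwise $|\gamma|$ is a non-zero constant, and we put $\sigma=\la\gamma,\phi\ra/|\gamma|^2$. Then $\omega+\sigma+\bar\sigma=\la\gamma,B\ra/|\gamma|^2$ is closed. Subtracting $\gamma(\omega+\sigma+\bar\sigma)$ from $B$ changes neither $DB$ nor any commutator. So $\phi_0=\phi-\gamma\sigma$ solves \eqref{Higgs}, and Corollary~\ref{alldim} applies.
\end{proof}

\subsubsection*{Symplectic four-manifolds}

When $J$ is not integrable, $\gamma$ need not be parallel. It can nevertheless be eliminated. For the induced metric on $K$ we write $k=k_h$, and recall in Appendix~\ref{ap:AK} that
\begin{equation}\label{AK}
|n|^2=\tfrac18|\nabla\omega|^2,\qquad -2k=s+\tfrac12|\nabla\omega|^2 .
\end{equation}
Let $v_0$ be the function determined by
\begin{equation}\label{v0}
\Delta v_0-2k=-\frac{4\pi\deg K}{\Vol(S)},\qquad \min v_0=0 .
\end{equation}

\begin{proposition}\label{symplectic}
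Let $g$ be conformal to an almost K\"ahler metric. Every solution of \eqref{VW} satisfies
\begin{equation}\label{master}
\int\Big(|Df|^2+\frac s2|f|^2+\frac\lambda2|[f,\bar f]|^2+\lambda|[\gamma,f]|^2\Big)\vol=0 .
\end{equation}
Moreover, $g$ is T-brane free if there is a function $v\ge0$ with
\begin{equation}\label{criterion}
\Delta v+s+\tfrac12|\nabla\omega|^2\ \ge\ \tfrac14e^v|\nabla\omega|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Wedging with $\omega$ is an isometry from one-forms to three-forms, so we may write $D\phi=\xi\wedge\omega$. Comparing types with \eqref{n} gives $|\xi^{1,0}|=|D''f|$ and $|\xi^{0,1}|=|n||f|$. Since $d\omega=0$, the equation $DB=0$ says that $D\gamma=-\xi-\bar\xi$. By \eqref{type},
\[
i\la D\gamma\wedge D\phi\ra=i\la\xi\wedge\bar\xi\ra\wedge\omega=\big(|D''f|^2-|n|^2|f|^2\big)\vol .
\]
Thus \eqref{I} and \eqref{II} read
\begin{align}
\int\Big(|D''f|^2-|n|^2|f|^2+\frac\lambda2|[\gamma,f]|^2\Big)\vol&=0,\label{Is}\\
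\int\Big(|D'f|^2-|D''f|^2-k|f|^2+\frac\lambda2|[f,\bar f]|^2\Big)\vol&=0.\label{IIs}
\end{align}
Twice the first plus the second is \eqref{master}, because $-k-2|n|^2=s/2$.

Now multiply the metric on $K$ by $e^{-v}$; an auxiliary metric on $K$ is used in the same way in \cite{Chen}. The operator $D''$ is unchanged, and $k$ becomes $k-\frac12\Delta v$. Apply \eqref{II} in the new standard frame and discard the $D'$ term. In the original norms this gives, for some function $\lambda'>0$,
\[
\int\Big(e^{-v}\big(\tfrac12\Delta v-k\big)|f|^2+\frac{\lambda'}2|[f,\bar f]|^2\Big)\vol\ \le\ \int e^{-v}|D''f|^2\vol\ \le\ \|D''f\|^2 .
\]
Substituting \eqref{Is}, we find
\begin{equation}\label{weighted}
\int\Big(\big(e^{-v}(\Delta v-2k)-2|n|^2\big)|f|^2+\lambda'|[f,\bar f]|^2+\lambda|[\gamma,f]|^2\Big)\vol\ \le\ 0 .
\end{equation}
By \eqref{AK}, condition \eqref{criterion} says that the coefficient of $|f|^2$ is non-negative. Both commutators must then vanish.
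\end{proof}

The Nijenhuis tensor has cancelled from \eqref{master}. In particular, the K\"ahler inequality $\int s|\phi|^2\le0$ of \cite{VW} holds unchanged for almost K\"ahler metrics.

\subsubsection*{Arbitrary nearby metrics}

To treat metrics with no special structure we transport a frame to them, using the following lemma. It is proved in Appendix~\ref{ap:transport}. Fix $0<\alpha<1$.

\begin{lemma}\label{transport}
Given a metric $g_0$ there is a constant $C$ with the following property. If $\delta=\|g-g_0\|_{C^\alpha}$ is small enough, then for each smooth $g_0$-self-dual form $\eta$ there is a smooth $g$-self-dual form $\eta^g$, real if $\eta$ is, with
\[
d\eta^g=d\eta,\qquad \sup|\eta^g-\eta|\le C\delta\,\|\eta\|_{C^\alpha}.
\]
\end{lemma}

\begin{proposition}\label{stable}
Let $g_0$ be a Hermitian metric on a compact complex surface $S$. Suppose that either
\begin{itemize}
\item[a)] $\deg K<0$, or
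\item[b)] $S$ admits a K\"ahler metric and a positive power of $K$ is trivial.
\end{itemize}
Then there is $\delta_0>0$, depending only on $(S,J,g_0)$ and $\alpha$, such that every Riemannian metric $g$ with $\|g-g_0\|_{C^\alpha}<\delta_0$ is T-brane free. The same holds for all metrics conformal to such a $g$.
\end{proposition}

\begin{proof}
Only the conformal class of $g$ will be used. Multiplying $g$ and $g_0$ by a fixed function, we may assume that $g_0$ is Gauduchon. In case \emph{b)} we pass to a finite cover on which $K$ is trivial. This is a K3 surface or a torus, so $b^+=3$. Choose $h$ with $k_h=-\kappa$ constant. In case \emph{a)} we have $\kappa>0$. In case \emph{b)} we have $\kappa=0$, and the holomorphic two-form is parallel. Types, norms and $\vol$ refer to $(J,g_0,h)$. The constants $C$ depend only on these data and on $\alpha$, never on $G$, $P$ or the solution.

\medskip\noindent\emph{Step 1: the frame.}
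If $b^+=0$, put $\Omega_0=\omega$ and $\sigma=0$. If $b^+>0$, there is a closed form $\Omega_0=\omega+\sigma+\bar\sigma$ with $\sigma$ of type $(2,0)$. Indeed, harmonic self-dual forms solve \eqref{VW} for the trivial $U(1)$ connection, so by Proposition~\ref{hermitian} it suffices to find one with $\gamma\ne0$. Those with $\gamma=0$ are real parts of holomorphic two-forms. They span a space of dimension $0$ in case \emph{a)} and $2$ in case \emph{b)}, which is less than $b^+$.

Write the tautological form as a finite sum $\Theta_0=\sum t_j\otimes\eta_j$, with $t_j\in\Gamma(K^{-1})$ and $\eta_j\in\Omega^{2,0}$. In case \emph{b)} take a single term, with $t_1$ parallel. Define
\[
\Omega=\Omega_0^g,\qquad\Theta=\sum t_j\otimes\eta_j^g .
\]
Since $D\Theta_0=0$ and $d\eta_j^g=d\eta_j$, we have $D\Theta=\sum Dt_j\wedge(\eta_j^g-\eta_j)$. Hence
\begin{equation}\label{close}
d\Omega=d\Omega_0,\qquad|\Omega-\Omega_0|+|\Theta-\Theta_0|+|D\Theta|\le C\delta,
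\end{equation}
and $D\Theta=0$ in case \emph{b)}. For small $\delta\le1$ this is a frame for $g$.

Let $B=\gamma\Omega+f\Theta+\bar f\bar\Theta$ be a solution, and set
\[
Q=\|D\gamma\|^2+\|Df\|^2+\kappa\|f\|^2,\qquad B_0=\gamma\Omega_0+f\Theta_0+\bar f\bar\Theta_0,\qquad R=DB_0 .
\]
We have $R=D(B_0-B)$, and $\gamma$ does not appear undifferentiated in this expression because $d\Omega=d\Omega_0$. So $\|R\|\le C\delta Q^{1/2}$. The $(2,1)$-part of $R$ gives
\begin{equation}\label{R}
D''f\wedge\Theta_0=-D'\gamma\wedge\omega-D''\gamma\wedge\sigma-\gamma\,(d\Omega_0)^{2,1}+R^{2,1}.
\end{equation}

\medskip\noindent\emph{Step 2: the bound on $D\gamma$.}
Replacing $D(f\Theta)$ by $D''f\wedge\Theta_0$ changes the left-hand side of \eqref{I} by at most $C\delta Q$. Only $D''\gamma$ pairs with this $(2,1)$-form. Substitute \eqref{R}. The first term contributes $\|D'\gamma\|^2=\frac12\|D\gamma\|^2$. The second contributes zero by \eqref{type}. The third is either absent or integrates to zero as in \eqref{gaud}. The fourth contributes at most $C\delta Q$. As the right-hand side of \eqref{I} is non-positive,
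\begin{equation}\label{est1}
\|D\gamma\|^2\le C\delta Q .
\end{equation}

\medskip\noindent\emph{Step 3: the bound on $D''f$.}
Suppose first that $b^+=0$, so that we are in case \emph{a)} and $\|f\|\le CQ^{1/2}$. By Hodge theory $\omega$ is the self-dual part of $d\beta$ for a fixed one-form $\beta$. Since $B_0$ is $g_0$-self-dual,
\begin{align*}
2\|\gamma\|^2=\int\la\gamma,B_0\ra\wedge d\beta&=-\int\big(\la D\gamma\wedge B_0\ra+\la\gamma,R\ra\big)\wedge\beta\\
&\le C(\delta Q)^{1/2}\big(\|\gamma\|+Q^{1/2}\big).
\end{align*}
Hence $\|\gamma\|^2\le C\delta^{1/2}Q$. If instead $b^+>0$, then $d\Omega_0=0$ and no bound on $\gamma$ is needed. In both cases \eqref{R} yields
\begin{equation}\label{est2}
\|D''f\|^2\le C\delta^{1/2}Q .
\end{equation}

\medskip\noindent\emph{Step 4: the remaining terms.}
Replacing $\Omega$ by $\Omega_0$ changes the left-hand side of \eqref{II} by at most $C\delta Q$; recall that $F_K=0$ in case \emph{b)}. Since $F_K$ has type $(1,1)$, the first two terms of the integrand become
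\[
\big(|D'f|^2-|D''f|^2+\kappa|f|^2+O(|D'f||D''f|)\big)\vol,
\]
where the error comes from $\sigma$. The third term is present only if $b^+=0$. In that case $\la Df,\bar f\ra=\partial|f|^2+O(|f||D''f|)$, and $\int\partial|f|^2\wedge d\omega=0$ by the Gauduchon condition. The right-hand side of \eqref{II} is non-positive, so
\begin{equation}\label{est3}
\|D'f\|^2+\kappa\|f\|^2\le C\|D''f\|\,Q^{1/2}+C\delta Q\le C\delta^{1/4}Q .
\end{equation}

Adding \eqref{est1}, \eqref{est2} and \eqref{est3} gives $Q\le C\delta^{1/4}Q$. Thus $Q=0$ once $C\delta^{1/4}<1$. The left-hand sides of \eqref{I} and \eqref{II} then vanish, and so do $[\gamma,f]$ and $[f,\bar f]$.
\end{proof}

These propositions combine into our main result.

\begin{theorem}\label{VT}
Consider the Vafa--Witten equations \eqref{VW} on a closed connected four-manifold $(S,g)$, for any compact gauge group and any bundle.
\begin{itemize}
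\item[i)] If $g$ is Hermitian, a T-brane requires $\deg K>0$.
\item[ii)] If $g$ is conformal to an almost K\"ahler metric, a T-brane requires
\begin{equation}\label{corrected}
\deg K>-\frac{\Vol(S)}{16\pi}\max_S\big(e^{v_0}|\nabla\omega|^2\big),
\end{equation}
and a T-brane with $d_A\gamma=0$ requires $\deg K>0$. There are no T-branes if $s+\frac14|\nabla\omega|^2\ge0$ everywhere, or if the operator $2\Delta+s$ is non-negative.
\item[iii)] Let $g_0$ be a Hermitian metric with $\deg K<0$, or any Hermitian metric on a K\"ahler surface with torsion canonical bundle. For each $0<\alpha<1$ there is a $C^\alpha$ neighbourhood of $g_0$ among all Riemannian metrics, independent of the group and the bundle, in which no metric admits a T-brane.
\end{itemize}
\end{theorem}

\begin{proof}
Parts \emph{i)} and \emph{iii)} are Propositions~\ref{hermitian} and~\ref{stable}. In \emph{ii)}, if \eqref{corrected} fails then $v=v_0$ satisfies \eqref{criterion}. If $s+\frac14|\nabla\omega|^2\ge0$ then $v=0$ does. If $2\Delta+s\ge0$, use \eqref{master} and Kato's inequality $|Df|\ge|d|f||$. Finally, if $d_A\gamma=0$ then \eqref{I} gives $[\gamma,f]=0$, while $DB=0$ and \eqref{n} give $D''f=-n\bar f$. A T-brane must then have $[f,\bar f]\not\equiv0$, and Proposition~\ref{degree} applies.
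\end{proof}

For a K\"ahler metric, both \emph{i)} and \eqref{corrected} reduce to the condition of \cite{MMS}. For $G=U(1)$ in dimension four, the bound $\deg K\ge0$ for closed forms $\phi+\bar\phi\not\equiv0$ also follows from \cite{BZ}, where the zero set of such a form is shown to support a $J$-holomorphic curve in the canonical class.

\section{Structure of the solutions}\label{s:structure}

\subsubsection*{Positive degree}

The degree condition cannot be improved. To see this we adapt Hitchin's nilpotent solution \cite{Hitchin}, whose K\"ahler analogues appear in \cite{MSS,TT}.

\begin{proposition}\label{exist}
A compact connected Hermitian manifold with $\deg K>0$ admits a solution of \eqref{Higgs} with group $SO(3)$ and $[\phi,\phi^\dagger]$ nowhere zero.
\end{proposition}

\begin{proof}
Use the Gauduchon metric, and choose $h$ with $k_h$ a positive constant. The last equation of \eqref{Higgs} becomes $i\Lambda F+\frac\lambda2[f,f^\dagger]=0$ for a fixed function $\lambda>0$. Give $E=\mathcal O\oplus K$ the metric $1\oplus e^{-u}h$ and its Chern connection. Let $\phi$ vanish on $\mathcal O$ and map $K$ identically to $\mathcal O\otimes K$. Then $\phi$ is holomorphic, and
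\[
[f,f^\dagger]=e^u\,\mathrm{diag}(1,-1),\qquad i\Lambda F_E=\mathrm{diag}(0,\,k_h+i\Lambda\partial\bar\partial u).
\]
The induced $PU(2)=SO(3)$ connection solves the system exactly when
\[
i\Lambda\partial\bar\partial u+k_h=\lambda e^u .
\]
A sufficiently negative constant is a subsolution, and a sufficiently positive one is a supersolution. Monotone iteration \cite{KW} gives a smooth solution between them.
\end{proof}

On a surface, $B=\phi+\bar\phi$ is then a T-brane. This completes the proof of \eqref{box1}. It also shows that part \emph{iii)} of the theorem is optimal for K\"ahler metrics.

\begin{corollary}
A K\"ahler metric on $S$ has a $C^\alpha$ neighbourhood of T-brane free Riemannian metrics if and only if $\deg K<0$ or $c_1(S)=0$ in $H^2(S,\mathbb R)$. The same is true for $C^\infty$ neighbourhoods.
\end{corollary}

\begin{proof}
A K\"ahler surface with vanishing real first Chern class has torsion canonical bundle, so sufficiency follows from Theorem~\ref{VT}. Otherwise $\deg K\ge0$, and there is a closed real $(1,1)$-form $\eta$ with $c_1(K)\cdot[\eta]>0$. For small $t>0$ the K\"ahler forms $\omega+t\eta$ have positive degree, and Proposition~\ref{exist} applies to them.
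\end{proof}

\subsubsection*{The instanton branch}

Our estimates used only the sign of the commutator terms. They therefore apply equally to the obstruction space of an instanton.

\begin{corollary}
Let $g$ be one of the metrics given by case a) of Proposition~\ref{stable}, or an almost K\"ahler metric with $s+\frac14|\nabla\omega|^2>0$. Let $A$ be a connection for which $\fg_P$ has no non-zero parallel section. If $(A,B)$ solves \eqref{VW} then $B=0$. If $A$ is anti-self-dual then $d_A^+:\Omega^1(\fg_P)\to\Omega^+(\fg_P)$ is surjective, so the instanton $A$ is unobstructed.
\end{corollary}

\begin{proof}
In the first case $Q=0$ gives $f=0$ and $D\gamma=0$. In the second, \eqref{weighted} with $v=0$ gives $f=0$, and then $DB=0$ gives $D\gamma=0$. In both cases $\gamma=0$ by the assumption on $A$. If $A$ is anti-self-dual, the cokernel of $d_A^+$ consists of the self-dual forms $B$ with $d_AB=0$. These satisfy \eqref{F}--\eqref{II} with $\varpi=0$, and the same argument shows that they vanish.
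\end{proof}

\section{Explicit examples}\label{s:examples}

\emph{The family \eqref{gu}.} The formula for the scalar curvature of a multiply warped product gives $s=2-2|du|^2$. From $d\theta=du\wedge\bar\theta$ we get $|n|^2=\frac12|du|^2$, so
\[
s+\tfrac14|\nabla\omega|^2=2-|du|^2 .
\]
Hence $g_u$ is T-brane free whenever $|du|^2\le2$, a range in which $s$ may change sign.

Part \emph{iii)} of the theorem covers very different members of the family. Let $z$ be the height function on $S^2$, and take $u_j=j^{-1/2}\sin(jz)$. Then $u_j\to0$ in $C^{1/4}$, so $g_{u_j}$ is T-brane free for large $j$. On the other hand the volume is fixed and $\int s\,\vol\to-\infty$. There are thus T-brane free metrics whose Yamabe constant is arbitrarily negative.

\medskip\noindent
\emph{Surfaces with an anticanonical divisor.} If $K^{-1}$ has a non-trivial holomorphic section with a non-empty zero divisor, then $-\deg K$ is the area of that divisor, for every Gauduchon metric. This applies to del Pezzo and toric surfaces. It also applies to the Hopf surface $(\mathbb C^2\setminus0)/(z\sim2z)$, through the section $z_1z_2\,\partial_1\wedge\partial_2$. On these surfaces every Hermitian metric has a $C^\alpha$ neighbourhood of T-brane free metrics.

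\medskip\noindent
\emph{Ruled surfaces.} Let $\Sigma$ be a curve of genus $p\ge2$. A product metric on $\mathbb P^1\times\Sigma$ has
\[
\deg K=(2p-2)\,\mathrm{Area}(\mathbb P^1)-2\,\mathrm{Area}(\Sigma).
\]
If $\mathrm{Area}(\Sigma)>(p-1)\mathrm{Area}(\mathbb P^1)$, all nearby metrics are T-brane free. At equality the metric is T-brane free, but it is a limit of metrics that are not. For smaller $\mathrm{Area}(\Sigma)$ there are T-branes.\footnote{In particular, the remark in \cite[Corollary 3.2]{MMS} that a surface with T-branes is properly elliptic or of general type needs an extra hypothesis, such as $K$ being nef.}

\section{Conclusions}\label{s:conclu}

The obstruction to T-branes found in \cite{MMS} does not depend on K\"ahler geometry. It holds for all Hermitian metrics, where it is the only obstruction. It extends to symplectic manifolds with the correction \eqref{corrected}. In negative degree it persists on a H\"older-open set of Riemannian metrics, uniformly in the gauge group and the instanton number. For the del Pezzo surfaces used in F-theory model building, this means that neither a Hermitian deformation of the metric nor an arbitrary small one can produce a regular T-brane solution of \eqref{VW}.

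Several questions remain open. We do not know whether $\deg K\le0$ alone excludes T-branes for every almost K\"ahler metric. By Theorem~\ref{VT}, a counterexample would need a non-parallel $\gamma$. We also do not know whether $C^\alpha$ can be replaced by $C^0$, since the proof of Lemma~\ref{transport} fails there. Finally, we have considered only smooth solutions, and Higgs fields with poles would add boundary terms to \eqref{I} and \eqref{II}.

\appendix

\section{The regularised Lie norm}\label{ap:Levi}

\begin{proof}[Proof of Lemma~\ref{Levi}]
Put $N=|f|^2+\epsilon$ and $q=\la f,f\ra$. Since $|q|\le|f|^2$ we have $w^2=N^2-|q|^2>0$, so $\Psi$ is smooth. For $\xi\in\fg_{\mathbb C}$ let $p=\la\xi,\bar f\ra$ and $r=\la\xi,f\ra$. Then $\partial N(\xi)=p$ and $\partial q(\xi)=2r$, whence
\[
\partial\Psi(\xi)=\frac1w\Big(p-\frac{\bar q\,r}{N+w}\Big).
\]
For $\xi=f$ the bracket is $|f|^2-(N-w)=w-\epsilon$. For $\xi=[[f,\bar f],f]$, invariance gives $p=-|[f,\bar f]|^2$ and $r=0$. This proves the two formulas for $\partial\Psi$.

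On the dense set $q\ne0$ we have $\Psi=\log|q|+\chi(\ell)$, where $\ell=\log(N/|q|)$ and $\chi(\ell)=\operatorname{arccosh}e^\ell$. Here $\log|q|$ is pluriharmonic, $\chi'=N/w$ and $\chi''=-N|q|^2/w^3$. Therefore
\begin{align*}
wL(\xi)&=|\xi|^2-\frac{|p|^2}N-\frac{|qp-Nr|^2}{Nw^2}\\
&=|\xi|^2-\frac{N(|p|^2+|r|^2)-2\re(qp\bar r)}{w^2},
\end{align*}
and by continuity this holds everywhere. The last expression is the minimum over $z_1,z_2\in\mathbb C$ of
\begin{multline*}
|\xi|^2-2\re(\bar z_1p+\bar z_2r)+N(|z_1|^2+|z_2|^2)+2\re(qz_1\bar z_2)\\
=|\xi-z_1f-z_2\bar f|^2+\epsilon(|z_1|^2+|z_2|^2).
\end{multline*}
Hence $L\ge0$. Taking $\xi=\bar f$ and $(z_1,z_2)=(0,1)$ gives $wL(\bar f)\le\epsilon$.
\end{proof}

\section{Almost K\"ahler curvature}\label{ap:AK}

The formulas \eqref{AK} are standard; see for instance \cite[Section 1]{LeBrun}. We derive them to fix the normalisation. Write the Levi-Civita connection on $\Lambda^+$ as
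\[
\nabla\omega_1=a\,\omega_2+b\,\omega_3,\qquad\nabla\omega_2=-a\,\omega_1+c\,\omega_3,\qquad\nabla\omega_3=-b\,\omega_1-c\,\omega_2 .
\]
With $\Theta=\frac12(\omega_2+i\omega_3)$ this gives
\[
d\omega=2\re\big((a-ib)\wedge\Theta\big),\qquad d\Theta=-ic\wedge\Theta-\tfrac12(a+ib)\wedge\omega .
\]
So $d\omega=0$ means that $a+ib$ has type $(0,1)$. It follows that $|a|^2=|b|^2=-\Lambda(a\wedge b)=\frac14|\nabla\omega|^2$, that $|n|^2=\frac14|a+ib|^2=\frac18|\nabla\omega|^2$, and that the connection form of $K$ is $-ic$.

The $\omega_3$-component of the curvature of $\Lambda^+$ acting on $\omega_2$ is $dc+a\wedge b=-\mathcal R(\omega)$, where $\mathcal R$ is the curvature operator. The Weitzenb\"ock formula for the harmonic form $\omega$ reads $0=|\nabla\omega|^2-2W^+(\omega,\omega)+\frac23s$. Hence
\[
\Lambda\mathcal R(\omega)=W^+(\omega,\omega)+\tfrac s6=\tfrac12\big(s+|\nabla\omega|^2\big),\qquad k=\Lambda dc=-\tfrac s2-\tfrac14|\nabla\omega|^2 .
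\]

\section{Transport of self-dual forms}\label{ap:transport}

We use the four-dimensional analogue of the Beurling transform, as in the work of Donaldson and Sullivan \cite{DS}.

\begin{proof}[Proof of Lemma~\ref{transport}]
Work with the metric $g_0$. For small $\delta$, the bundle $\Lambda^+_g$ is the graph of a map $\mu:\Lambda^+\to\Lambda^-$ with $\|\mu\|_{C^\alpha}\le C\delta$.

Decompose an anti-self-dual form as $\rho=\rho_h+\rho_e+\rho_c$, with harmonic, exact and coexact parts. Then $*\rho_e=-\rho_c$. So $\mathcal B\rho=\rho_e-\rho_c$ is self-dual, and $\rho+\mathcal B\rho=\rho_h+2\rho_e$ is closed. The operator $\mathcal B$ is $dd^*-d^*d$ composed with the Green operator, so it is bounded on $C^\alpha$ by the Schauder estimates.

For small $\delta$, a Neumann series therefore solves
\[
\rho=\mu(\eta+\mathcal B\rho),\qquad\|\rho\|_{C^\alpha}\le C\delta\|\eta\|_{C^\alpha}.
\]
The form $\eta^g=\eta+\mathcal B\rho+\rho$ lies in the graph of $\mu$, obeys the required bound, and satisfies $d\eta^g=d\eta$ weakly. Being $g$-self-dual, it has smooth differential and smooth $g$-codifferential. It is therefore smooth, by elliptic regularity for the smooth metric $g$.
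\end{proof}

\end{document}
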